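\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\norm}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\trn}[1]{\Big|\!\Big|\!\Big|#1\Big|\!\Big|\!\Big|}

\begin{document}

\title[Embeddings of $\ell_{r,s}$ into $L_{p,q}(\cM,\tau)$]{Isomorphic embeddings of $\ell_{r,s}$ into $L_{p,q}(\cM,\tau)$ over a semifinite von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every semifinite von Neumann algebra $(\cM,\tau)$ and all $0<p,r<\infty$, $0<q,s\le\infty$, we decide whether $\ell_{r,s}$ embeds into $L_{p,q}(\cM,\tau)$. This contains the non-embedding theorems of \cite{KS,SS,HSSZ,QL}. We also prove the Kwapie\'n--Sch\"utt inequality in all noncommutative $L_p$-spaces, $0<p<2$, and use it to settle a problem from \cite{GHSY} on Lorentz subspaces of preduals.
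\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cM$ is an infinite-dimensional von Neumann algebra with a faithful normal semifinite trace $\tau$. For $0<p,q<\infty$, the Lorentz space $L_{p,q}(\cM,\tau)$ is defined by the quasi-norm
$$\|x\|_{p,q}=\Big(\int_0^\infty\mu(t;x)^q\,dt^{q/p}\Big)^{1/q},$$
where $\mu(x)$ is the singular value function of $x$. We also put $\|x\|_{p,\infty}=\sup_t t^{1/p}\mu(t;x)$. The algebras $\ell_\infty$, $L_\infty(0,1)$ and $B(H)$ give the spaces $\ell_{p,q}$, $L_{p,q}(0,1)$ and $C_{p,q}$. We write $X\hookrightarrow Y$ when $Y$ has a subspace isomorphic to $X$.

Although $\ell_p\hookrightarrow L_p(0,1)$, the analogous statement fails for Lorentz spaces. For $1<p<\infty$, $1\le q<\infty$ and $p\ne q$, Kuryakov and Sukochev \cite{KS} and Sadovskaya and Sukochev \cite{SS} showed that $\ell_{p,q}\not\hookrightarrow L_{p,q}(0,1)$. For the same parameters, Huang, Sadovskaya, Sukochev and Zanin \cite[Theorem 1.1]{HSSZ} proved that
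\begin{equation}\label{old}
\ell_{p,q}\not\hookrightarrow L_{p,q}(\cM,\tau)\quad\text{whenever }\tau(\mathbf 1)=1.
\end{equation}
Qi and Liu \cite{QL} have recently extended the commutative result to the quasi-Banach range.

Several cases in which the two spaces have different indices are also understood. Copies of $\ell_r$ in Lorentz spaces are studied in \cite{CD,Rand,HSZ}. Sch\"utt \cite{Schutt} proved that $L_{r,s}(0,1)\hookrightarrow L_1(0,1)$ exactly when $1\le s\le r<2$ or $r=s=2$. Gao, Huang, Sukochev and Yu \cite{GHSY} obtained a noncommutative version of his theorem for $1\le s\le r<2$ and classified the embeddings between the ideals $C_{p,q}$. They asked for which parameters a Lorentz space over one semifinite algebra embeds into a Lorentz space over another.

Our main result answers this question when the first algebra is $\ell_\infty$ and the second is arbitrary. We call $\cM$ \emph{atomic} if it is a direct sum of type I factors.

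\begin{thm}\label{main}
Let $0<p,q,r,s<\infty$. Then $\ell_{r,s}\hookrightarrow L_{p,q}(\cM,\tau)$ if and only if at least one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $r=s=q$;
\item $r=s=2$, and $\cM$ is not a direct sum of finite-dimensional matrix algebras;
\item $(r,s)=(p,q)$, and $\cM$ contains an infinite sequence of pairwise orthogonal projections whose traces are bounded and bounded away from $0$;
\item $p<r<2$, the algebra $\cM$ is not atomic, and either $s=q$ or $p<s\le r$.
\end{enumerate}
\end{thm}

Condition (c) cannot hold for a finite trace, so we obtain the following.

\begin{cor}\label{prob}
For $0<p,q,r,s<\infty$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\ell_{r,s}\hookrightarrow L_{p,q}(\cM,\tau)$ for some noncommutative probability space $(\cM,\tau)$;
\item $\ell_{r,s}\hookrightarrow L_{p,q}(0,1)$;
\item either $r=s\in\{2,q\}$, or $p<r<2$ and $s\in\{q\}\cup(p,r]$.
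\end{enumerate}
In particular, \eqref{old} holds for all $0<p\ne q<\infty$.
\end{cor}

Junge, Sukochev and Zanin \cite[Question 8]{JSZ} asked whether the commutative core of an ideal must embed into $L_p(0,1)$, $1\le p<2$, if the ideal embeds into an $L_p$-space over a finite algebra. Gao and Huang \cite{GH} showed that in general it need not. By Corollary \ref{prob}, the answer is positive for every $C_{r,s}$.

The remaining values $q=\infty$ and $s=\infty$ are settled in Theorem \ref{weak}.

The main new ingredient is an inequality for the Fuglede--Kadison determinant, Lemma \ref{det}(iii), whose proof uses neither duality nor local convexity. It excludes the range $r<s\ne q$ in Theorem \ref{main}. It also gives the next result, whose commutative prototype is due to Kwapie\'n and Sch\"utt \cite{KwS} (see also \cite{NS}).

\begin{thm}\label{KSthm}
Let $\cN$ be any von Neumann algebra, let $0<p<2$, and let $x_{jk}$, $1\le j,k\le n$, belong to the Haagerup space $L_p(\cN)$. Then
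$$\frac1n\sum_{j=1}^n\E\norm{\sum_{k=1}^n\zeta_kx_{jk}}_p^p\le3\,\E\norm{\sum_{j=1}^n\zeta_jx_{j\pi(j)}}_p^p.$$
Here the $\zeta_k$ are uniform on the unit circle, the $\pi(j)$ are uniform on $\{1,\dots,n\}$, and all these variables are independent.
\end{thm}

It is left open in \cite[Section 1.2]{GHSY} whether $L_{r,s}(\cM,\tau)$, $1<r<s$, embeds into the predual of a von Neumann algebra. In Section \ref{app} we show that it does not, apart from a degenerate case in which the space is isomorphic to $\ell_s$. There we also determine when $L_{r,s}(0,1)\hookrightarrow L_{p,q}(\cM,\tau)$ for $r<2$. We do not treat the function spaces with $r\ge2$.

\section{Preliminaries}

Until Section \ref{secweak}, all Lorentz indices are finite. We write $A\lesssim B$ if $A\le CB$ with a constant independent of the vectors, the coefficients and the number of summands, and $A\approx B$ for a two-sided estimate.

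\subsection{Noncommutative $L_{p,q}$-spaces}
We refer to \cite{FK,PX} for $\tau$-measurable operators. Put $d_x(\lambda)=\tau(\chi_{(\lambda,\infty)}(|x|))$ and $\mu(t;x)=\inf\{\lambda:d_x(\lambda)\le t\}$. We have
$$d_{x+y}(\lambda+\lambda')\le d_x(\lambda)+d_y(\lambda'),\qquad\mu(t+t';x+y)\le\mu(t;x)+\mu(t';y).$$
A sequence $(x_k)$ tends to $0$ \emph{in measure} if $\mu(t;x_k)\to0$ for all $t>0$. For $x\in L_{p,q}(\cM,\tau)$, the function $t^{1/p}\mu(t;x)$ is bounded by $\|x\|_{p,q}$ and tends to $0$ as $t\to0$. Moreover,
\begin{equation}\label{dist}
\|x\|_{p,q}^q\approx\sum_{j\in\Z}2^{jq}d_x(2^j)^{q/p}.
\end{equation}

Let $0<\beta<\gamma<\infty$. Cutting $|x|$ at the level $\lambda$, and using the inequality for $d_{x+y}$ in the other direction, one obtains
\begin{equation}\label{sum}
\|x\|_{L_\beta+L_\gamma}\approx\inf\big\{\lambda>0:\tau\big(\min\{|x/\lambda|^\beta,|x/\lambda|^\gamma\}\big)\le1\big\},
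\end{equation}
with constants depending only on $\beta$ and $\gamma$. For $\beta<p<\gamma$ and $j\in\Z$, set
$$\|x\|_{(j)}=2^{j/p}\|x\|_{(L_\beta+L_\gamma)(\cM,2^{-j}\tau)}.$$
By \eqref{sum}, $\|x\|_{(j)}\approx\|\mu(x)\|_{(j)}$ uniformly in $j$. Hence the real interpolation formula $L_{p,q}=(L_\beta,L_\gamma)_{\theta,q}$ \cite[Theorem 5.3.1]{BL} reads
\begin{equation}\label{int}
\|x\|_{p,q}\approx\big\|(\|x\|_{(j)})_{j\in\Z}\big\|_{\ell_q}.
\end{equation}
This is valid for $q=\infty$ as well. By \eqref{sum} and dominated convergence, a bounded sequence in $L_{p,q}(\cM,\tau)$ tends to $0$ in measure if and only if it tends to $0$ in one (equivalently, each) of the quasi-norms $\|\cdot\|_{(j)}$.

The next lemma is essentially known; see \cite{Levy,CD,Rand}.

\begin{lem}\label{lq}
\begin{enumerate}[{\rm (i)}]
\item A semi-normalized sequence in $L_{p,q}(\cM,\tau)$ which tends to $0$ in measure has a subsequence equivalent to the unit vector basis of $\ell_q$.
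\item $\ell_q\hookrightarrow\ell_{r,s}$ if and only if $q=s$.
\item If $s\ne q$ and $X\subset L_{p,q}(\cM,\tau)$ is isomorphic to $\ell_{r,s}$, then $\|\cdot\|_{p,q}\approx\|\cdot\|_{L_\beta+L_\gamma}$ on $X$ whenever $\beta<p<\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{int}, we may view the sequence as a coordinatewise null sequence in an $\ell_q$-sum. A subsequence is then an arbitrarily small perturbation of a sequence supported on disjoint sets of coordinates.

(ii) Applying (i) to $n^{-1/r}\chi_{\{1,\dots,n\}}$ gives $\ell_s\hookrightarrow\ell_{r,s}$. Conversely, take a sequence in $\ell_{r,s}$ equivalent to the basis of $\ell_q$. Passing to differences of a coordinatewise convergent subsequence and perturbing, we obtain such a sequence $(y_k)$ with disjoint supports. Take disjoint sets $B_n$ with $|B_n|=n$. The vectors $n^{-1/q}\sum_{k\in B_n}y_k$ are equivalent to the basis of $\ell_q$ and tend to $0$ uniformly. By (i), $q=s$.

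(iii) Otherwise $X$ contains a normalized sequence tending to $0$ in measure, contrary to (i) and (ii).
\end{proof}

We shall test embeddings on $1_n=(1,\dots,1)$ and $h_n=(i^{-1/2})_{i=1}^n$, $n\ge2$. Note that
$$\|1_n\|_{r,s}=n^{1/r},\qquad\|h_n\|_{2,s}\approx\log^{1/s}n.$$

\subsection{Khinchine-type inequalities}
From now on, $\zeta,\zeta_1,\zeta_2,\dots$ are independent and uniform on the unit circle. We use two standard facts.

The first is Kahane's inequality in quasi-Banach spaces \cite{Kalton}: the averages $(\E\|\sum\zeta_ky_k\|^t)^{1/t}$, $0<t<\infty$, are equivalent to each other and to the Rademacher averages. The constants depend only on the exponents and on the constant in the quasi-triangle inequality.

The second is that $L_t(\cM,\tau)$ has type $\min\{t,2\}$, with a constant depending only on $t$ (see \cite{Fack}; for $t\le1$ this is the $t$-triangle inequality).

For a random element $S$ of $L_{p,q}(\cM,\tau)$, put $|\!|\!|S|\!|\!|=(\E\|S\|_{p,q}^q)^{1/q}$. The letter $g$ always denotes a nonnegative nonincreasing function in $L_{p,q}(0,\infty)$.

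\begin{lem}\label{type}
Let $\beta<p<\gamma$ and $\beta\le2$. Then $(L_\beta+L_\gamma)(\cM,\tau)$ has type $\beta$. If $\mu(y_i)\le g$ for all $i$, then
$$\trn{\sum_ia_i\zeta_iy_i}\lesssim\|a\|_\beta\|g\|_{p,q}.$$
\end{lem}
\begin{proof}
Both $L_\beta$ and $L_\gamma$ have type $\beta$, hence so does their sum, with a constant independent of the trace. Thus $\E\|\sum a_i\zeta_iy_i\|_{(j)}^q\lesssim\|a\|_\beta^q\|g\|_{(j)}^q$. Now sum over $j$.
\end{proof}

\subsection{Subsequence splitting property}
A sequence $(y_k)$ is \emph{dominated} if $\mu(y_k)\le g$ for some $g$ and all $k$. Put $g_\delta=g\chi_{(0,\delta)}+\min\{g,\delta\}\chi_{[\delta,\infty)}$. Then $\|g_\delta\|_{p,q}\to0$ as $\delta\to0$, and
\begin{equation}\label{small}
\mu(y)\le g\ \text{ and }\ \mu(\delta;y)\le\delta\quad\Longrightarrow\quad\mu(y)\le g_\delta.
\end{equation}
The following is a variant of the splitting principle of \cite{DDS} used in \cite{HSSZ}. As the trace may be infinite, we split off an additional diagonal part, in the spirit of Arazy \cite{Arazy}.

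\begin{prop}\label{split}
Every bounded sequence in $L_{p,q}(\cM,\tau)$ has a subsequence of the form $x_k=u_k+v_k+w_k$ such that, for some projections $0=e_0\le e_1\le\cdots$ of finite trace,
\begin{enumerate}[{\rm (i)}]
\item $v_k\to0$ in measure, while $(u_k)$ and $(w_k)$ are dominated;
\item $w_k=(e_k-e_{k-1})w_k(e_k-e_{k-1})$;
\item for each $\delta>0$ there is $m$ such that $\mu(\delta;e_m^\perp u_ke_m^\perp)\le\delta$ for all large $k$.
\end{enumerate}
These properties are inherited by further subsequences.
\end{prop}
\begin{proof}
We may assume that $c_j=\lim_kd_{x_k}(2^j)$ exists for all $j\in\Z$. The numbers $c_j'=c_j+2^{-jp-|j|p/2}$ decrease in $j$, and $\sum2^{jq}(c'_j)^{q/p}<\infty$ by \eqref{dist} and Fatou's lemma. Passing to a subsequence, we have $d_{x_k}(2^j)\le c_j'$ for $|j|\le k$. Put
$$y_k=x_k\chi_{(2^{-k},2^k]}(|x_k|).$$
Then $d_{y_k}(2^j)\le c'_j$ for all $j$. So $(y_k)$ is dominated by the function $g$ with $d_g=c'_j$ on $[2^j,2^{j+1})$. Also $d_{x_k-y_k}(2^{-k})\le d_{x_k}(2^k)\to0$, so $x_k-y_k\to0$ in measure.

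Let $E_m$ be the supremum of the left and right supports of $y_1,\dots,y_m$, with $E_0=0$. It has finite trace. The maps $Q_mx=E_m^\perp xE_m^\perp$ form a decreasing sequence of orthogonal projections on $L_2(\cM,\tau)$. For each $N\in\mathbb N$, the operators $y_k^N=y_k\chi_{(1/N,N]}(|y_k|)$ are bounded in $L_2$. Choose an infinite set $\Lambda\subset\mathbb N$ such that all the limits
$$c(N,m)=\lim_{k\in\Lambda}\|Q_my_k^N\|_2^2$$
exist. As $m\to\infty$, they decrease to a limit $c(N)$. Put $k_0=0$ and choose $k_1<k_2<\cdots$ in $\Lambda$ with
$$\big|\,\|Q_{k_{i-1}}y_{k_i}^N\|_2^2-c(N,k_{i-1})\big|<1/i,\qquad N\le i.$$
Define $e_i=E_{k_i}$, $w_i=Q_{k_{i-1}}y_{k_i}$, $u_i=y_{k_i}-w_i$ and $v_i=x_{k_i}-y_{k_i}$. Then (i) and (ii) hold.

For $k_{i-1}\ge m$ we have $Q_mu_i=(Q_m-Q_{k_{i-1}})y_{k_i}$, and orthogonality gives
$$\lim_i\|(Q_m-Q_{k_{i-1}})y_{k_i}^N\|_2^2=c(N,m)-c(N).$$
Moreover, $d_{y_k-y_k^N}(1/N)\le d_g(N)$ for all $k$. Choosing first $N$ and then $m$ large, we obtain (iii). The last assertion is clear.
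\end{proof}

\section{Auxiliary results}

\subsection{A determinant inequality}
Let $\cF$ be the set of elements of $\cM$ whose support has finite trace. For $x,z\in\cF$, put
$$F(x)=\tau\big(\log(\mathbf1+|x|^2)\big),\qquad R_zx=(\mathbf1+zz^*)^{-1/2}\,x\,(\mathbf1+z^*z)^{-1/2}.$$
The functional $F$ is an increasing function of $\mu(x)$. In particular, $F(x^*)=F(x)$.

Finitely many elements of $\cF$ lie in a corner of finite trace, so in the next proof we may assume that $\tau(\mathbf1)<\infty$. On positive invertible operators, $\tau\circ\log$ is then increasing and concave, and by \cite{FuK},
\begin{equation}\label{mult}
\tau(\log(bAb))=\tau(\log A)+2\tau(\log b).
\end{equation}
Part (iii) below is a quantitative form of the subharmonicity of the logarithm of the determinant (compare \cite{Brown}).

\begin{lem}\label{det}
For $x,z,y_1,\dots,y_n\in\cF$, we have
\begin{enumerate}[{\rm (i)}]
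\item $\E F(\sum\zeta_ky_k)\le F((\sum|y_k|^2)^{1/2})\le\sum F(y_k)$;
\item $F(x)\le F(R_zx)+2F(z)$;
\item $F(z)+F(R_zx)\le\E F(z+\zeta x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first inequality is Jensen's. The second follows by induction, since for $A\ge0$ formula \eqref{mult} gives
$$\tau(\log(\mathbf1+A+|y|^2))-\tau(\log(\mathbf1+A))=F(y(\mathbf1+A)^{-1/2})\le F(y).$$

(ii) Put $a=(\mathbf1+zz^*)^{-1/2}$ and $b=(\mathbf1+z^*z)^{-1/2}$. As $b\le\mathbf1$,
$$F(xb)\ge\tau\big(\log(b(\mathbf1+|x|^2)b)\big)=F(x)-F(z).$$
Taking adjoints, we get $F(axb)\ge F(xb)-F(z)$ in the same way.

(iii) Put $y=axb$ and $c=bz^*xb$. Since $zb^2z^*=\mathbf1-a^2$, we have $|c|^2+|y|^2=bx^*xb$. Hence
\begin{equation}\label{circle}
b(\mathbf1+|z+\omega x|^2)b=|\mathbf1+\omega c|^2+|y|^2,\qquad|\omega|=1.
\end{equation}
For $\varepsilon>0$ and $\omega\in\mathbb C$, let $h=\mathbf1+\omega c$ and $A=h^*h+|y|^2+\varepsilon\mathbf1$. Then $\partial_\omega\tau(\log A)=\tau(A^{-1}h^*c)$ and
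$$\partial_{\bar\omega}\partial_\omega\tau(\log A)=\tau\big(A^{-1}c^*(\mathbf1-hA^{-1}h^*)c\big)\ge0,$$
because $h^*h\le A$ implies $hA^{-1}h^*\le\mathbf1$. Thus $\tau(\log A)$ is subharmonic in $\omega$. Its value at $0$ is at least $F(y)$. By \eqref{circle} and \eqref{mult}, its mean over the unit circle tends to $\E F(z+\zeta x)-F(z)$ as $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{modular}
Let $x_{jk},x_j\in\cF$, $1\le j,k\le n$, and let $\lambda_j\ge0$ satisfy $\sum\lambda_j^2=1$. With $\pi$ as in Theorem \ref{KSthm},
\begin{align}
\frac1n\sum_j\E F\Big(\sum_k\zeta_kx_{jk}\Big)&\le3\,\E F\Big(\sum_j\zeta_jx_{j\pi(j)}\Big),\label{KSF}\\
\sum_j\lambda_j^2F(x_j)&\le3\,\E F\Big(\sum_j\lambda_j\zeta_jx_j\Big).\label{cotF}
\end{align}
\end{prop}
\begin{proof}
Put $Z_j=\sum_{i\le j}\zeta_ix_{i\pi(i)}$ and $m_j=\E F(Z_j)$, so that $m_0=0$. Conditioning on $Z_{j-1}$ and $\pi(j)$, we obtain from Lemma \ref{det}(iii) that
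$$m_j-m_{j-1}\ge\frac1n\sum_k\E F(R_{Z_{j-1}}x_{jk})\ge0.$$
For each fixed $z$, the map $R_z$ is linear, so parts (ii) and (i) give
$$\E F\Big(\sum_k\zeta_kx_{jk}\Big)\le\sum_kF(R_zx_{jk})+2F(z).$$
Integrating in $z$ against the law of $Z_{j-1}$, we bound the left side by $n(m_j-m_{j-1})+2m_n$. Averaging over $j$ proves \eqref{KSF}.

For \eqref{cotF}, take instead $Z_j=\sum_{i\le j}\lambda_i\zeta_ix_i$. By concavity of the logarithm, $\lambda_j^2F(y)\le F(\lambda_jy)$ for all $y$. Therefore
$$\lambda_j^2F(x_j)\le\E F(R_{Z_{j-1}}(\lambda_jx_j))+2\lambda_j^2m_{j-1}\le m_j-m_{j-1}+2\lambda_j^2m_n.$$
It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KSthm}]
For $0<p<2$ we have $\int_0^\infty F(tx)t^{-p-1}dt=c_p\|x\|_p^p$ with $0<c_p<\infty$. So the semifinite case follows from \eqref{KSF} and the density of $\cF$. In general, the $x_{jk}$ are supported in a $\sigma$-finite corner of $\cN$. By Haagerup's reduction theorem \cite[Theorem 3.1]{HJX}, the $L_p$-space of such a corner embeds isometrically into the closure of an increasing union of $L_p$-spaces over finite traces. The inequality passes to this closure.
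\end{proof}

\subsection{Estimates for the case when $p<2$}
For $0<\beta<2$ and $u\ge0$, define
$$\varphi_\beta(u)=\int_0^1\log(1+t^2u^2)\frac{dt}{t^{\beta+1}}=u^\beta\int_0^u\log(1+t^2)\frac{dt}{t^{\beta+1}}.$$
Then $\varphi_\beta(u)\approx\min\{u^\beta,u^2\}$, the ratio $\varphi_\beta(u)/u^\beta$ increases, and $\varphi_\beta(u)/u^2$ decreases. Put $\Phi(x)=\tau(\varphi_\beta(|x|))$ and $\|x\|_\Phi=\inf\{\lambda>0:\Phi(x/\lambda)\le1\}$. By \eqref{sum}, $\|x\|_\Phi\approx\|x\|_{L_\beta+L_2}$. Also,
\begin{equation}\label{lux}
\min\{\|x\|_\Phi^\beta,\|x\|_\Phi^2\}\le\Phi(x)\le\max\{\|x\|_\Phi^\beta,\|x\|_\Phi^2\}.
\end{equation}

Inequalities such as (i) and (ii) below are known \cite{Fack,PR,Cad}. They come here from the same argument as (iii).

\begin{lem}\label{orlicz}
In $(L_\beta+L_2)(\cM,\tau)$, $0<\beta<2$, the following hold with constants depending only on $\beta$:
\begin{enumerate}[{\rm (i)}]
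\item $(\E\|\sum\zeta_ky_k\|^2)^{1/2}\lesssim\|(\sum|y_k|^2)^{1/2}\|\lesssim\|\bigoplus y_k\|$;
\item $\sum\|y_k\|^2\lesssim\E\|\sum\zeta_ky_k\|^2$, that is, the space has cotype $2$;
\item $\min_{j,\zeta}\|\sum_k\zeta_kx_{jk}\|\lesssim\max_{\pi,\zeta}\|\sum_j\zeta_jx_{j\pi(j)}\|$ for every $n\times n$ array $(x_{jk})$.
\end{enumerate}
\end{lem}
\begin{proof}
By density, we may work in $\cF$. Since $\Phi(x)=\int_0^1F(tx)t^{-\beta-1}dt$, Lemma \ref{det}(i) and Proposition \ref{modular} hold with $\Phi$ in place of $F$.

(i) The second inequality is immediate. If $\|(\sum|y_k|^2)^{1/2}\|_\Phi=1$, then \eqref{lux} gives $\E\|\sum\zeta_ky_k\|_\Phi^\beta\le1+\E\Phi(\sum\zeta_ky_k)\le2$. Now apply Kahane's inequality.

(ii) Assume that $y_k\ne0$ and $\E\|\sum\zeta_ky_k\|_\Phi^2=1$, so that $\E\Phi(\sum\zeta_ky_k)\le2$. Put $\sigma^2=\sum\|y_k\|_\Phi^2$ and $\lambda_k=\|y_k\|_\Phi/\sigma$. Applying \eqref{cotF} to $x_k=y_k/\lambda_k$ gives $\min\{\sigma^\beta,\sigma^2\}\le6$.

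(iii) If the maximum, computed for $\|\cdot\|_\Phi$, equals $1$, then \eqref{KSF} and \eqref{lux} bound the minimum by $3^{1/\beta}$.
\end{proof}

\begin{lem}\label{pless2}
If $p<2$, then
$$\trn{\sum\zeta_ky_k}\lesssim\norm{\Big(\sum|y_k|^2\Big)^{1/2}}_{p,q}\lesssim\norm{\bigoplus y_k}_{p,q}.$$
If also $q\le2$, then $L_{p,q}(\cM,\tau)$ has cotype $2$.
\end{lem}
\begin{proof}
Take $\gamma=2$ in \eqref{int} and apply Lemma \ref{orlicz} and Kahane's inequality to each $\|\cdot\|_{(j)}$. Summing $q$-th powers gives the first assertion. For $q\le2$, Minkowski's inequality gives
$$\Big(\sum_k\|y_k\|_{p,q}^2\Big)^{q/2}\lesssim\sum_j\Big(\sum_k\|y_k\|_{(j)}^2\Big)^{q/2}\lesssim\trn{\sum\zeta_ky_k}^q.\qedhere$$
\end{proof}

The following obstructions are classical; compare \cite{Schutt}.

\begin{lem}\label{obstr}
If $s<2$, then $\ell_{2,s}$ does not have cotype $2$. If $r<s$ and $0<\beta<2$, then $\ell_{r,s}\not\hookrightarrow(L_\beta+L_2)(\cM,\tau)$.
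\end{lem}
\begin{proof}
Let $y_1,\dots,y_n\in\mathbb C^n$ be the cyclic shifts of $h_n$. Then $\sum\|y_k\|_{2,s}^2\approx n\log^{2/s}n$. On $\mathbb C^n$ we have $\|\cdot\|_{2,s}\lesssim n^{1/4}\|\cdot\|_4$, so the scalar Khinchine inequality gives $\E\|\sum\zeta_ky_k\|_{2,s}^2\lesssim n\log n$. This proves the first assertion.

For the second, take disjoint sets $B_{jk}\subset\mathbb N$ with $|B_{jk}|=2^j$ and put $x_{jk}=2^{-j/r}\chi_{B_{jk}}$, $1\le j,k\le n$. Then $\|\sum_k\zeta_kx_{jk}\|_{r,s}=n^{1/r}$ and $\|\sum_j\zeta_jx_{j\pi(j)}\|_{r,s}\approx n^{1/s}$. This is incompatible with Lemma \ref{orlicz}(iii).
\end{proof}

\subsection{Estimates for the case when $p=2$, $q<2$}
The use of the coefficients $h_n$ goes back to \cite{SS}. The next estimate is proved in \cite{HSSZ} for $q\ge1$ and a finite trace, and in \cite{QL} for functions and $q\le1$. We give a proof covering all cases.

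\begin{lem}\label{log}
Let $p=2$ and $q<2$. If $\mu(y_i)\le g$ for $1\le i\le n$, where $n\ge2$, then $S=\sum_{i=1}^ni^{-1/2}\zeta_iy_i$ satisfies $|\!|\!|S|\!|\!|\lesssim\|g\|_{2,q}\log^{1/q}n$.
\end{lem}
\begin{proof}
Put $L=\lceil\log_2n\rceil$, $b_j=4^jd_g(2^j)$ and $I_m=\{j\in\Z:mL\le j<(m+1)L\}$. Fix $m\in\Z$. Cut each $y_i$ into a low, a middle and a high part at the spectral levels $2^{(m-2)L}$ and $2^{(m+2)L}$ of $|y_i|$, and write $S=S'+S''+S'''$ accordingly.

For $j\in I_m$ we have $\|S'\|_\infty\le n2^{(m-2)L}\le2^{j-1}$. The support of $S'''$ has trace at most $nd_g(2^{(m+2)L})$. Hence
$$\sum_{j\in I_m}4^jd_S(2^j)\le\sum_{j\in I_m}4^j\big(d_{S''}(2^{j-1})+nd_g(2^{(m+2)L})\big)\lesssim\|S''\|_2^2+b_{(m+2)L}.$$
By orthogonality, $\E\|S''\|_2^2\lesssim L\sum_{|j-mL|\le2L}b_j$. Since $q/2<1$, H\"older's inequality gives
$$\E\sum_{j\in I_m}\big(4^jd_S(2^j)\big)^{q/2}\le L^{1-q/2}\Big(\E\sum_{j\in I_m}4^jd_S(2^j)\Big)^{q/2}\lesssim L\sum_{|j-mL|\le2L}b_j^{q/2}.$$
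Sum over $m$ and use \eqref{dist}.
\end{proof}

\subsection{Estimates for the sequence $(u_k)$}
For a bounded sequence $y=(y_k)$ in $L_{p,q}(\cM,\tau)$ and $a\in\mathbb C^n$, put
$$N(a;y)=\limsup_{k\to\infty}\trn{\sum_{i=1}^na_i\zeta_iy_{k+i}}.$$
Parts (i) and (ii) below adapt the truncation arguments of \cite[Section 3]{HSSZ} to an infinite trace.

\begin{lem}\label{local}
Let $u=(u_k)$ be as in Proposition \ref{split}.
\begin{enumerate}[{\rm (i)}]
\item If $p<2$, then $N(1_n;u)=o(n^{1/p})$.
\item If $p=2$ and $q<2$, then $N(h_n;u)=o(\log^{1/q}n)$.
\item If $p<2$ and $\cM$ is atomic, then $N(1_n;u)=O(n^{1/2})$ after passing to a subsequence.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu(u_k)\le g$. Fix $\delta>0$ and take $e=e_m$ from Proposition \ref{split}(iii). Put $c_k=u_k\chi_{(g(\delta),\infty)}(|u_k|)$ and $b_k=u_k-c_k$. Then
$$u_k=e^\perp u_ke^\perp+c_k-e^\perp c_ke^\perp+b_ke+eb_ke^\perp.$$
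By \eqref{small}, the first three terms are dominated by $g_\delta$ for large $k$. Let $\gamma>\max\{p,2\}$. The last two terms are bounded in $L_\gamma$, which has type $2$, and $\|x\|_{p,q}\le C(e)\|x\|_\gamma$ whenever $x=xe$ or $x=ex$. So they contribute at most $C(\delta)\|a\|_2$ to $N(a;u)$. Lemmas \ref{pless2} and \ref{log} now give, in cases (i) and (ii) respectively,
\begin{align*}
N(1_n;u)&\lesssim\|g_\delta\|_{p,q}\,n^{1/p}+C(\delta)n^{1/2},\\
N(h_n;u)&\lesssim\|g_\delta\|_{2,q}\log^{1/q}n+C(\delta)\log^{1/2}n.
\end{align*}
As $\delta$ is arbitrary, (i) and (ii) follow.

If $\cM$ is atomic, there is a finite sum $P\le e$ of minimal projections with $\tau(e-P)\le\delta$. Then $\mu(3\delta;P^\perp u_kP^\perp)\le\delta$ for large $k$. Hence for each $l\in\mathbb N$ there is a projection $P_l$ such that $P_l\cM P_l$ is finite-dimensional and $\mu(P_l^\perp u_kP_l^\perp)\le g_{1/l}$ for large $k$. Passing to a diagonal subsequence, we may assume that $|u_kP_l|$ and $|P_l^\perp u_k^*P_l|$ converge in $P_l\cM P_l$ for every $l$. Then
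$$\lim_k\norm{\Big(\sum_{i=1}^n|u_{k+i}P_l|^2\Big)^{1/2}}_{p,q}\le n^{1/2}\|g\|_{p,q},$$
and likewise for the adjoints of $P_lu_kP_l^\perp$. By Lemma \ref{pless2},
$$N(1_n;u)\lesssim n^{1/2}\|g\|_{p,q}+n^{1/p}\|g_{1/l}\|_{p,q},$$
with a constant independent of $l$. Let $l\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Construction of the embeddings}\label{suff}
We combine the Bretagnolle--Dacunha-Castelle embedding of Orlicz spaces \cite{BDC} with formula \eqref{int}. For $p=q\ge1$, the next result is contained in \cite{Schutt,GHSY}.

\begin{prop}\label{embed}
If $p<r<2$ and $s\in\{q\}\cup(p,r]$, then $L_{r,s}(0,\infty)\hookrightarrow L_{p,q}(0,1)$.
\end{prop}
\begin{proof}
It suffices to define the embedding on real step functions $f$, with real-valued images.

Let $s=q$, and fix $p<\gamma<\alpha<r$. Since $(1+v^2)^{-c}$ is a characteristic function for every $c>0$, so is $\exp(-c\varphi_\alpha(|v|))$. Integration against the corresponding L\'evy processes gives linear maps $J_j$, $j\in\Z$, with values in the random variables on $(0,1)$, such that
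$$\E e^{ivJ_jf}=\exp\Big(-2^{-j}\int_0^\infty\varphi_\alpha(|vf(t)|)\,dt\Big).$$
For $f\ne0$, define $\lambda_j$ by $2^{-j}\int\varphi_\alpha(|f|/\lambda_j)=1$. By \eqref{sum} and \eqref{int}, applied to $\alpha<r<2$, we have $\|(2^{j/r}\lambda_j)_j\|_{\ell_q}\approx\|f\|_{r,q}$.

The characteristic function of $J_jf/\lambda_j$ is $e^{-\psi}$, where $\min\{v^\alpha,v^2\}\le\psi(v)\le\max\{v^\alpha,v^2\}$ for $v>0$. Consequently, for each $0<t<\alpha$,
$$\E|J_jf/\lambda_j|^t=c_t\int_0^\infty(1-e^{-\psi(v)})\frac{dv}{v^{t+1}}\approx1,$$
uniformly in $j$ and $f$. Enumerate the maps $2^{j/r}J_j$ as $A_1,A_2,\dots$ and put $b_m=\|A_mf\|_\gamma$. Then $b_m\approx\|A_mf\|_{\gamma/2}$ and $\|(b_m)\|_{\ell_q}\approx\|f\|_{r,q}$. Define
$$(Tf)(t)=2^{m/p}(A_mf)(2^mt-1),\qquad2^{-m}<t<2^{1-m},\quad m\ge1.$$

By the Paley--Zygmund inequality, there is $c>0$, independent of $m$ and $f$, such that $|A_mf|\ge cb_m$ on a set of measure greater than $c$. Thus $\mu(c2^{-m};Tf)\ge c2^{m/p}b_m$, and $\|Tf\|_{p,q}\gtrsim\|(b_m)\|_{\ell_q}$. On the other hand, Chebyshev's inequality on $(2^{-m},1)$ gives
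$$\big(2^{-m/p}\mu(2^{1-m};Tf)\big)^\gamma\le\sum_{i\le m}2^{-(m-i)(\gamma/p-1)}b_i^\gamma.$$
Convolution with a decaying geometric sequence is bounded on $\ell_{q/\gamma}$, so $\|Tf\|_{p,q}\lesssim\|(b_m)\|_{\ell_q}$. This settles the case $s=q$.

Now let $p<s\le r$. Then $L_{r,s}(0,\infty)\hookrightarrow L_s(0,1)$. This is trivial for $s=r$, and for $s<r$ it is the case just proved, with $(s,s)$ in place of $(p,q)$. Integration against a symmetric $s$-stable process sends a real $f\in L_s(0,1)$ to a variable distributed as $\|f\|_s\xi$, with $\xi$ a fixed $s$-stable variable. Since $p<s$, we have $\xi\in L_{p,q}(0,1)$, so $L_s(0,1)\hookrightarrow L_{p,q}(0,1)$.
\end{proof}

We can now prove that each of the conditions (a)--(d) is sufficient.

The algebra $\cM$ contains infinitely many orthogonal nonzero projections of finite trace. Passing to a subsequence or to partial sums, we find nonzero projections $P_n$ of finite trace with $\tau(P_n)\to0$ or $\tau(P_n)\to\infty$. Lemma \ref{lq}(i), applied to $\tau(P_n)^{-1/p}P_n$, gives case (a). In case (c), the given projections span a copy of $\ell_{p,q}$.

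If $\cM$ is not atomic, it contains a trace-preserving copy of $L_\infty(0,c)$ for some $c>0$, so $L_{p,q}(0,1)\hookrightarrow L_{p,q}(\cM,\tau)$. Then (d) follows from Proposition \ref{embed}, and independent Gaussian variables give (b). If $\cM$ is atomic and satisfies (b), it has a summand $B(H)$ with $\dim H=\infty$, and a column of matrix units spans $\ell_2$.

\subsection{Necessity: first reductions}\label{red}
Let $T:\ell_{r,s}\to L_{p,q}(\cM,\tau)$ be an isomorphic embedding, and \emph{assume that {\rm(a)} fails}. Let $(x_k)$ be the image of the unit vector basis. For this sequence and all its subsequences,
\begin{equation}\label{equiv}
\norm{\sum_{i=1}^na_i\zeta_ix_{k+i}}_{p,q}\approx\|a\|_{r,s}
\end{equation}
for all $k$ and all values of the $\zeta_i$.

Pass to a subsequence and write $x_k=u_k+v_k+w_k$ as in Proposition \ref{split}, with $u$ and $w$ dominated by $g$. We may assume that each of $u,v,w$ either tends to $0$ in quasi-norm, in which case we call it \emph{trivial}, or is semi-normalized. By Lemma \ref{lq}(i), we may assume that $v$, if nontrivial, is equivalent to the basis of $\ell_q$. We also pass to the subsequence in Lemma \ref{local}(iii) when that lemma applies. By \eqref{small}, a nontrivial dominated sequence $(y_k)$ satisfies $\mu(\delta;y_k)>\delta$ for some $\delta>0$ and all $k$.

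\begin{lem}\label{parts}
\begin{enumerate}[{\rm (i)}]
\item If $u$ is nontrivial, then either $r<2$, or $r=2$ and $s\le2$.
\item If $w$ is nontrivial, then $r\le p$ and $\cM$ contains projections as in {\rm(c)}.
\item We have $n^{1/r}\lesssim N(1_n;u+w)$ for large $n$. If $s<r$, then $\|a\|_{r,s}\lesssim N(a;u+w)$ for all $a$.
\item If $r\le p$ and $N(1_n;u)=o(n^{1/p})$, then {\rm(c)} holds.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mu(\delta;u_k)>\delta$ for all $k$, and take $e=e_m$ from Proposition \ref{split}(iii) for $\delta/3$. Since $u_k=e^\perp u_ke^\perp+u_ke+eu_ke^\perp$, the sequences $(u_ke)$ and $(eu_k)$ cannot both tend to $0$ in measure. As $w_ke=ew_k=0$ for $k>m$ and $v_k\to0$ in measure, the same is true of $(x_ke)$ and $(ex_k)$.

Suppose, say, that $(x_ke)$ does not tend to $0$ in measure. For $\beta<\min\{p,2\}$, the map $x\mapsto xe$ is bounded from $L_{p,q}$ to $L_\beta+L_2$, and a subsequence of $(x_ke)$ is bounded below in the latter space. Lemma \ref{orlicz}(ii) and \eqref{equiv} give $\|a\|_2\lesssim\|a\|_{r,s}$. Now take $a=1_n$ and $a=h_n$.

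(ii) For some $\delta>0$, the orthogonal projections $\chi_{(\delta,\infty)}(|w_k|)$ have traces in $[\delta,d_g(\delta)]$. Fix $n$ and put $P_k=e_{k+n}-e_k$. By Proposition \ref{split},
$$P_k\Big(\sum_{i=1}^nx_{k+i}\Big)P_k-\sum_{i=1}^nw_{k+i}\to0\quad\text{in measure as }k\to\infty.$$
So for large $k$ the distribution function of $\sum_ix_{k+i}$ at $\delta/2$ is at least $n\delta/2$. By \eqref{equiv}, $n^{1/p}\lesssim n^{1/r}$.

(iii) If $v$ is trivial, then $\|a\|_{r,s}\lesssim N(a;u+w)$ by \eqref{equiv}. The same holds if $s\ne q$. Indeed, by Lemma \ref{lq}(iii), we may then replace $\|\cdot\|_{p,q}$ in \eqref{equiv} by the weaker quasi-norm $\|\cdot\|_{(0)}$, and $\|v_k\|_{(0)}\to0$.

It remains to consider $s=q$ with $v$ nontrivial. Fix $n$, and put $V_k=\sum_{i=1}^nv_{k+i}$ and $Y_k=\sum_{i=1}^n(u_{k+i}+w_{k+i})$. Since $\|V_k\|_{(j)}\to0$ for each $j$, formulas \eqref{int} and \eqref{equiv} give, for every $J$,
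$$n\lesssim\liminf_k\sum_{|j|>J}\|V_k\|_{(j)}^q\lesssim n^{q/r}+\sup_k\sum_{|j|>J}\|Y_k\|_{(j)}^q.$$
The last term tends to $0$ as $J\to\infty$, because $(Y_k)$ is dominated. Thus $r\le q$, and since (a) fails, $r<q=s$. The second assertion is now vacuous. The first follows from \eqref{equiv}, as $N(1_n;v)\approx n^{1/q}=o(n^{1/r})$.

(iv) The $w_k$ have orthogonal left and right supports, so
\begin{equation}\label{disj}
\mu\Big(t;\sum_{i=1}^n\zeta_iw_{k+i}\Big)\le g(t/n).
\end{equation}
In particular, $N(1_n;w)\lesssim n^{1/p}$. By (iii) and the hypotheses, $r=p$ and $w$ is nontrivial. In view of (ii), we only need to prove that $s=q$.

For each $n$, choose $k=k(n)$ and values of the $\zeta_i$ such that
$$\norm{\sum_{i=1}^n\zeta_iu_{k+i}}_{p,q}\le N(1_n;u)+1,\qquad\mu(n^{-2};v_{k+i})\le n^{-2}\quad(1\le i\le n).$$
The vectors $z_n=n^{-1/p}\sum_{i=1}^n\zeta_ix_{k+i}$ are semi-normalized and lie in the range of $T$. Their $u$-parts tend to $0$ in quasi-norm, and their $v$-parts tend to $0$ in measure. Their $w$-parts tend to $0$ in measure by \eqref{disj}, since $n^{-1/p}g(t/n)\to0$ for each $t>0$. By Lemma \ref{lq}(i) and (ii), $s=q$.
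\end{proof}

If $u$ is trivial, then $w$ is nontrivial by (iii), so $r\le p$ by (ii), and (c) holds by (iv).

Next, let $r=s=2$, so that $q\ne2$. Suppose that (b) fails, that is, $\cM$ is a direct sum of matrix algebras. The $x_k$ are supported on countably many summands. Passing to a subsequence and then to the differences $x_{2k}-x_{2k-1}$, we may assume from the outset that $x_k\to0$ in each summand. Then $x_ke\to0$ and $ex_k\to0$ in measure for every projection $e$ of finite trace. The proof of (i) shows that $u$ is trivial. Hence (c) holds, contrary to $q\ne2$.

By Lemma \ref{parts}(i), we may therefore assume in the rest of the proof that
\begin{equation}\label{range}
r<2,\qquad\text{or}\qquad r=2\ \text{ and }\ s<2.
\end{equation}

\subsection{The case when $p>2$}
By Lemma \ref{type}, $N(a;u+w)\lesssim\|a\|_2$. If $r<2$, this contradicts Lemma \ref{parts}(iii) for $a=1_n$. If $r=2$ and $s<2$, it contradicts the same lemma for $a=h_n$. So \eqref{range} cannot occur.

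\subsection{The case when $p=2$}
Lemmas \ref{type} and \ref{parts}(iii) give $n^{1/r}=O(n^{1/\beta})$ for every $\beta<2$. By \eqref{range}, $r=2$ and $s<2$.

Suppose that $s\ne q$, and take $s<\beta<2<\gamma$. By Lemma \ref{lq}, $\ell_s\hookrightarrow\ell_{2,s}\hookrightarrow(L_\beta+L_\gamma)(\cM,\tau)$. This is impossible, because the last space has type $\beta>s$.

Thus $s=q<2$. Lemma \ref{parts}(iii) gives $\log^{1/q}n\lesssim N(h_n;u+w)$, so $w$ is nontrivial by Lemma \ref{local}(ii). By Lemma \ref{parts}(ii), condition (c) holds.

\subsection{The case when $p<2$}
If $r\le p$, then (c) holds by Lemmas \ref{local}(i) and \ref{parts}(iv). Let $r>p$. We shall prove (d).

Suppose first that $r=2$ and $s<2$. If $s=q$, then $\ell_{2,s}$ has cotype $2$ by Lemma \ref{pless2}. If $s\ne q$, it has cotype $2$ by Lemmas \ref{lq}(iii) and \ref{orlicz}(ii). Either conclusion contradicts Lemma \ref{obstr}. Hence $p<r<2$.

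By Lemma \ref{parts}(ii), $w$ is trivial, so $n^{1/r}\lesssim N(1_n;u)$ for large $n$. By Lemma \ref{local}(iii), $\cM$ is not atomic.

Finally, let $s\ne q$. Lemmas \ref{lq}(iii) and \ref{obstr} give $s\le r$. We also have $\ell_s\hookrightarrow\ell_{r,s}\hookrightarrow L_{p,q}(\cM,\tau)$, and (a) fails for the pair $(s,s)$. If $s\le p$, then the first sentence of this subsection, applied to that pair, gives $s=q$, a contradiction. Therefore $p<s\le r$. Theorem \ref{main} is proved.\qed

\section{The case when $q=\infty$ or $s=\infty$}\label{secweak}

By an \emph{$(n,t)$-family} we mean $n$ pairwise orthogonal projections in $\cM$ with traces in $[t,2t]$, where $0<t<\infty$. We call $(\cM,\tau)$ \emph{lacunary} if, for some $n$, there is no $(n,t)$-family for any $t$.

\begin{lem}\label{lac}
If $(\cM,\tau)$ is not lacunary, then for each $n$ there are $(n,t)$-families with $|\log t|$ arbitrarily large. If it is lacunary, then $L_{p,q}(\cM,\tau)$ is isomorphic to $\ell_q$ for all $0<p<\infty$ and $0<q\le\infty$.
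\end{lem}
\begin{proof}
In the first case, take an $(N,t_N)$-family for every $N$. If $\liminf t_N=0$, use subfamilies. Otherwise, sum the members of the $(nm,t_{nm})$-family in groups of $m$ and let $m\to\infty$.

In the second case, $\cM$ is a direct sum of matrix algebras. Let $z_j$ be the sum of the units of those summands whose minimal projections have trace in $[2^j,2^{j+1})$. For some $n$, every $z_j$ is a sum of at most $n$ minimal projections. Thus $\dim\cM z_j\le n^2$, and
$$\|xz_j\|_\infty\le\mu(2^{j-1};x),\qquad\mu(n2^{j+2};x)\le\sup_{i>j}\|xz_i\|_\infty.$$
Hence $\|x\|_{p,q}\approx\|(2^{j/p}\|xz_j\|_\infty)_j\|_{\ell_q}$.
\end{proof}

\begin{thm}\label{weak}
Let $0<p,r<\infty$ and $0<s\le\infty$. Then $\ell_{r,s}\hookrightarrow L_{p,\infty}(\cM,\tau)$ if and only if either $\ell_{r,s}$ is normable, or $\min\{r,s\}\ge p$ and $(\cM,\tau)$ is not lacunary. If $q<\infty$, then $\ell_{r,\infty}\not\hookrightarrow L_{p,q}(\cM,\tau)$.
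\end{thm}
\begin{proof}
{\bf Step 1.} The span $G$ of an $(n,t)$-family is uniformly isomorphic to $\ell_{p,\infty}^n$. Estimating the $L_\beta$- and $L_\gamma$-quasi-norms, we get
$$\|x\|_{(j)}\le C(n)\min\big\{(2^j/t)^{1/p-1/\beta},(2^j/t)^{1/p-1/\gamma}\big\}\|x\|_{p,\infty},\qquad x\in G.$$
Suppose that $(\cM,\tau)$ is not lacunary, and let $n_m\in\mathbb N$ and $\varepsilon_m>0$ be given. By Lemma \ref{lac}, we can choose such spans $G_m$ of dimension $n_m$, and disjoint finite sets $I_m\subset\Z$, so that $\|x\|_{(j)}\le\varepsilon_m\|x\|_{p,\infty}$ for $x\in G_m$ and $j\notin I_m$.

If the $\varepsilon_m$ are small enough, then for every bounded sequence $x_m\in G_m$ the series $\sum x_m$ converges in $L_\beta+L_\gamma$, and \eqref{int} gives $\|\sum x_m\|_{p,\infty}\approx\sup\|x_m\|_{p,\infty}$. So
\begin{equation}\label{infsum}
\Big(\bigoplus_m\ell_{p,\infty}^{n_m}\Big)_\infty\hookrightarrow L_{p,\infty}(\cM,\tau).
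\end{equation}
With $n_m=1$ this works for every $(\cM,\tau)$, using the projections $P_n$ from Subsection \ref{suff}. Thus $\ell_\infty\hookrightarrow L_{p,\infty}(\cM,\tau)$. A normable $\ell_{r,s}$ embeds into $\ell_\infty$, since the quasi-norm of a vector is the supremum of those of its finite sections. This proves sufficiency in the normable case.

It also shows that $\ell_{r,\infty}$ contains $\ell_\infty$, and hence $\ell_t$ for $t>\max\{2,q\}$. So the last assertion follows from Theorem \ref{main}.

{\bf Step 2.} Let $\min\{r,s\}\ge p$. We use an explicit change of density, of the kind occurring in Pisier's factorization theorem \cite{Pisier}. Let $a$ be finitely supported with $\|a\|_{r,s}=1$. Put $B_j=\{2^j<|a|\le2^{j+1}\}$ and $c_j=2^j|B_j|^{1/r}$, so that $\|(c_j)\|_{\ell_s}\approx1$. Let $\nu$ be the probability measure which is uniform on each $B_j$ and has $\nu(B_j)$ proportional to $c_j^s$.

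For a set $A$ and nonempty $B_j$, put $\theta_j=|A\cap B_j|/|B_j|$. Since $s\ge p$ and $r\ge p$,
$$\nu(A)^{1/p}\le\Big(\sum_j\nu(B_j)\theta_j^{s/p}\Big)^{1/s}\le\Big(\sum_j\nu(B_j)\theta_j^{s/r}\Big)^{1/s}\approx\|a\chi_A\|_{r,s}.$$
For $s=\infty$, the bound $\nu(A)^{1/p}\lesssim\|a\chi_A\|_{r,s}$ holds with $\nu$ uniform on a set $B_j$ for which $c_j$ is maximal.

Taking $A=\{|b|>\lambda|a|\}$, we get $\|b/a\|_{L_{p,\infty}(\nu)}\lesssim\|b\|_{r,s}$ for all $b$. On the other hand, $\|b/a\|_{L_{p,\infty}(\nu)}\ge\lambda$ if $|b|\ge\lambda|a|$. Letting $a$ run through the normalizations of all finitely supported rational vectors, we embed $\ell_{r,s}$ into the $\ell_\infty$-sum of countably many spaces $L_{p,\infty}(\nu)$. Approximating the weights of $\nu$ by rationals shows that each of these embeds uniformly into some $\ell_{p,\infty}^n$. Now \eqref{infsum} completes the proof of sufficiency.

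{\bf Step 3.} Suppose that $\ell_{r,s}$ embeds and is not normable. Then $(\cM,\tau)$ is not lacunary by Lemma \ref{lac}, and $p\le1$ by \eqref{int}. For every $\beta<p$, formula \eqref{int} gives $\|\sum x_k\|_{p,\infty}^\beta\lesssim\sum\|x_k\|_{p,\infty}^\beta$. Testing this on the unit vectors of $\ell_{r,s}$ and on a copy of $\ell_s$, we obtain $\min\{r,s\}\ge\beta$. Let $\beta\uparrow p$.
\end{proof}

\section{Applications: Lorentz function spaces and subspaces of preduals}\label{app}

\begin{cor}
Let $0<r<2$ and $0<p,q,s<\infty$. Then $L_{r,s}(0,1)\hookrightarrow L_{p,q}(\cM,\tau)$ if and only if $\cM$ is not atomic, $p\le r$, and $s\in\{q\}\cup(p,r]$.
\end{cor}
\begin{proof}
For $p=r$ the condition forces $s=q$, and sufficiency is clear. For $p<r$ it follows from Proposition \ref{embed}.

Conversely, the same proposition shows that $L_{r,s}(0,1)$ contains $\ell_{t,s}$ for all $t\in(r,2)$. For $t\notin\{p,s\}$, only condition (d) of Theorem \ref{main} can apply to $\ell_{t,s}$. Thus $\cM$ is not atomic, $p<t$ and $s\in\{q\}\cup(p,t]$. Let $t\downarrow r$.
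\end{proof}

The last result answers the problem from \cite{GHSY} mentioned in the Introduction. It applies to $\ell_{r,s}$, to $C_{r,s}$, and to every algebra which is not atomic. In the excluded lacunary case the space is isomorphic to $\ell_s$, by Lemma \ref{lac}.

\begin{cor}
Let $0<r<s\le\infty$ and $0<p<2$, and suppose that $(\cM,\tau)$ is not lacunary. Then $L_{r,s}(\cM,\tau)\not\hookrightarrow L_p(\cN)$ for every von Neumann algebra $\cN$. In particular, $L_{r,s}(\cM,\tau)$ does not embed into the predual of any von Neumann algebra.
\end{cor}
\begin{proof}
Fix $n$. By Lemma \ref{lac}, there are $(n,t_j)$-families $(e_{jk})_{k=1}^n$, $1\le j\le n$, with $t_{j+1}\ge2t_j$. Put $t_0=0$ and $x_{jk}=t_j^{-1/r}e_{jk}$. Then $\|\sum_k\zeta_kx_{jk}\|_{r,s}\ge n^{1/r}$.

Let $Z=\sum_j\zeta_jx_{j\pi(j)}$. The sum of its first $j$ terms has support of trace at most $4t_j$, so $\mu(t;Z)\le\sum_{i>j}t_i^{-1/r}$ for $t>4t_j$. Thus $\mu(Z)\lesssim t_{j+1}^{-1/r}$ on $(4t_j,4t_{j+1}]$ for $0\le j<n$, and $\mu(Z)=0$ beyond $4t_n$. Hence $\|Z\|_{r,s}\lesssim n^{1/s}$.

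An embedding into $L_p(\cN)$ would give $n^{1/r}\lesssim n^{1/s}$ by Theorem \ref{KSthm}, which is false.
\end{proof}

\end{document}
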